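\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bs}[1]{\mathbf{#1}}
\newcommand{\vocab}[1]{\textbf{\boldmath #1}}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\spr}{spr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Permuton limits of high-dimensional permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

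\begin{document}
\maketitle

\begin{abstract}
Borga and Lin proved that uniform $d$-separable permutations converge to a Brownian separable $d$-permuton, and they conjectured that this limit is universal.

We prove universality for substitution-closed classes in every dimension, under the most general condition known in dimension two. The signs in the limit must be allowed to be correlated across coordinates.

We then show that \emph{every} class of $d$-dimensional permutations with finitely many simple permutations has a permuton limit, and we describe all limits that can occur. They are built from Brownian separable permutons, $X$-shapes, and Dirichlet or Poisson--Dirichlet weights. No connectivity or aperiodicity assumption is made, and the result is new already for $d=2$.

Finally, the finiteness hypothesis cannot be removed. There is a class of ordinary permutations with at most four simple permutations of each size and no permuton limit, and there is a substitution-closed class in dimension three with no permuton limit.
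\end{abstract}

\tableofcontents

\section{Introduction}

Permutons describe the large-scale shape of random permutations; see \cite{BFW} for a survey. For pattern-avoiding classes, the basic example is the Brownian separable permuton. It was found as the limit of separable permutations in \cite{BBF18}, and its biased versions are the limits of many other classes \cite{BBF20,BBFS,BBF22}. Borga and Lin \cite{BL} developed the theory in higher dimensions. We first recall their setting.

Fix $d\ge2$. A \vocab{$d$-permutation} $\sigma$ of size $|\sigma|=n$ is a set of $n$ points with $d$ linear orders, up to isomorphism. Numbering the points by the first order identifies it with a tuple of $d-1$ ordinary permutations. A subset $I$ of the points induces a \vocab{pattern} $\pat_I(\sigma)$. We write $\occ(\tau,\sigma)$ for the number of subsets inducing $\tau$, and $\freq(\tau,\sigma)=\occ(\tau,\sigma)/\binom{n}{|\tau|}$.

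A \vocab{$d$-permuton} is a probability measure $\mu$ on $[0,1]^d$ with uniform one-dimensional marginals, and $\freq(\tau,\mu)$ is the probability that $|\tau|$ independent points of law $\mu$ form $\tau$. Replacing each point of $\sigma$ by a uniformly filled cube of side $1/n$ gives a $d$-permuton $\mu_\sigma$. By \cite[Theorem 1.5]{BL}, for random $\sigma_n$ of size $n$ and a random $d$-permuton $\mu$,
\begin{equation}\label{criterion}
\mu_{\sigma_n}\xrightarrow{\ d\ }\mu\quad\iff\quad \EE[\freq(\tau,\sigma_n)]\to\EE[\freq(\tau,\mu)]\ \text{ for all }\tau .
\end{equation}

A \vocab{class} $\mc C$ is a set of nonempty $d$-permutations closed under taking nonempty patterns. Throughout, classes are infinite, $\mc C_n$ is the set of elements of size $n$, $C(z)=\sum_n|\mc C_n|z^n$, and $\sigma_n$ is uniform in $\mc C_n$. If $\mu_{\sigma_n}$ converges in distribution, we call its limit the \vocab{permuton limit} of $\mc C$.

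In \cite[Theorem 1.14]{BL} this limit is found for the class of $d$-separable permutations, and \cite[Remark 1.17]{BL} conjectures that the same type of limit describes other classes. Our first goal is to prove this. Our second and main goal is to find the limit of every class with finitely many simple permutations, which includes every subclass of the $d$-separable permutations. Our third goal is to show that general classes need not have a limit.

\subsection{Universality of the Brownian separable $d$-permuton}

For $\alpha$ of size $r$, the \vocab{substitution} $\alpha[\pi_1,\dots,\pi_r]$ replaces the $i$-th point of $\alpha$ by a copy of $\pi_i$. Points in different copies are compared as in $\alpha$. A class is \vocab{substitution-closed} if it is stable under this operation. An \vocab{interval} of $\sigma$ is a set of points that is an interval for all $d$ orders. We call $\sigma$ \vocab{simple} if $|\sigma|\ge2$ and its only nonempty intervals are the singletons and $\sigma$ itself.

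We write $\bullet$ for the permutation of size one. The permutations of size two are all simple, and we identify them with \vocab{signs} $s\in\{\pm\}^{d-1}$, where $s_j=+$ if orders $1$ and $j+1$ agree. The \vocab{block sum} is $\pi\oplus_s\pi'=s[\pi,\pi']$. The $d$-separable permutations are those generated from $\bullet$ by block sums.

\begin{definition}
Let $\nu$ be a probability measure on signs. Give the local minima of a Brownian excursion $e$ on $[0,1]$ independent signs of law $\nu$. For $t<t'$, put $t$ before $t'$ in order $j+1$ if the sign at the minimum of $e$ on $[t,t']$ has $s_j=+$, and after $t'$ otherwise. Let $\psi_j(t)$ be the Lebesgue measure of the set of points before $t$ in that order. The \vocab{Brownian separable $d$-permuton} $\mu^\nu$ is the image of Lebesgue measure under $t\mapsto(t,\psi_1(t),\dots,\psi_{d-1}(t))$.
\end{definition}

The permutons $\mu^B_{p_1,\dots,p_{d-1}}$ of \cite{BL} are those for which $\nu$ is a product measure.

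\begin{theorem}\label{thm:closed}
Let $\mc C$ be a substitution-closed class. Let $\Sigma$ be its set of signs, $m=|\Sigma|$, and let $\mc S$ be its set of simple permutations of size at least $3$. Put
\[
S(u)=\sum_{\alpha\in\mc S}u^{|\alpha|},\qquad \Lambda(u)=\frac{mu^2}{1+u}+S(u).
\]
Suppose that some $u_*>0$ satisfies $\Lambda'(u_*)=1$ and $S''(u_*)<\infty$. Then $\mc C$ has permuton limit $\mu^\nu$, where
\[
\nu(s)\ \text{ is proportional to }\ \frac{\mathbf 1_{s\in\Sigma}}{(1+u_*)^3}+\sum_{\alpha\in\mc S}\occ(s,\alpha)\,u_*^{|\alpha|-2}.
\]
\end{theorem}

The hypothesis holds whenever $m\ge2$ and $\mc S$ is finite. Taking all signs and $\mc S=\emptyset$ gives \cite[Theorem 1.14]{BL}. Taking $d=2$ gives the permuton convergence of \cite{BBFS}, which extends the standard case of \cite{BBF20}.

\begin{example}
Product measures do not suffice. Let $d=3$, take all four signs, and let $\mc S=\{((1,3,2),(2,1,3))\}$. This permutation contains each sign once, except for $(-,-)$. Hence $\nu(+,+)=\nu(+,-)=\nu(-,+)>\nu(-,-)>0$, so $\nu$ is not a product. Since $\EE[\freq(s,\mu^\nu)]=\nu(s)$, the limit is not of the form $\mu^B_{p_1,p_2}$.
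\end{example}

\subsection{Classes with finitely many simple permutations}

Without closure under substitution, other limits appear. For $d=2$, Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{BBF22} study classes described by a finite system of equations. They assume that the system, restricted to the families of largest growth rate, is strongly connected and aperiodic. They prove that the limit is then Brownian or $X$-shaped, and they give tools that handle some further examples. For classes with finitely many simple permutations, we remove both assumptions in every dimension.

The limits are built by \vocab{inflation}. Take countably many blocks, equipped with $d$ linear orders, weights $w_i$ summing to $1$, and $d$-permutons $\mu_i$. Give block $i$ the cube of side $w_i$ whose $l$-th coordinate starts at the total weight of the blocks preceding $i$ in order $l$. Fill this cube with a rescaled copy of $\mu_i$ of mass $w_i$. The result is a $d$-permuton.

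Below, $\PD(a,\theta)$ is the two-parameter Poisson--Dirichlet law, a \vocab{corner} is an element of $\{\pm\}^d$, and all random choices are independent.

\begin{definition}\label{def:adm}
The \vocab{admissible} random $d$-permutons, each with a real \vocab{index}, are those obtained by finitely many applications of the following rules.
\begin{enumerate}[({A}1)]
\item Each $\mu^\nu$ has index $1/2$.
\item Let $\mu$ have index $a\in(0,1)$. Take blocks with $\PD(a,-a/2)$ weights, order them as an iid sequence of points sampled from one copy of $\mu^\nu$, and fill them with iid copies of $\mu$. The result has index $a/2$.
\item Let $\mu_1,\dots,\mu_r$ have indices $-b_1,\dots,-b_r<0$. Order them as the points of a $d$-permutation $\alpha$ and give them Dirichlet$(b_1,\dots,b_r)$ weights. The result has index $-\sum b_i$.
\item Let $\lambda$ be a law on corners, $a\in(0,1]$ and $b\ge0$. Let $w$ be Beta$(a,b)$, with $w=1$ if $b=0$. If $b>0$, take a \emph{core} $\mu_0$ of index $-b$ and weight $1-w$. Surround it by the following \emph{shell} of weight $w$. The result has index $-a-b$.
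\begin{itemize}
\item If $a<1$, fix $\mu_\kappa$ of index $a$ for each corner $\kappa$. The shell consists of blocks whose weights are $w$ times a $\PD(a,a)$ sequence. Each block has a uniform depth in $(0,1)$ and a corner $\kappa$ of law $\lambda$, and is filled with a copy of $\mu_\kappa$. The core has depth $1$. A block with corner $\kappa$ comes after all deeper blocks in order $l$ if $\kappa_l=+$, and before them otherwise.
\item If $a=1$, the shell is $w$ times the law of the following point. Take a uniform depth $U\in(0,1)$ and a corner $\kappa$ of law $\lambda$. The $l$-th coordinate is $wU\lambda_l^-$ if $\kappa_l=-$, and $1-wU\lambda_l^+$ otherwise, where $\lambda_l^\pm=\lambda\{\kappa_l=\pm\}$. The core fills the cube $\prod_l[w\lambda_l^-,1-w\lambda_l^+]$.
\end{itemize}
\item A finite mixture of laws of index $a$ has index $a$.
\end{enumerate}
\end{definition}

For $d=2$, rule (A4) with $a=1$ and $b=0$ gives the $X$-permutons of \cite{BBF22}, and (A2) gives Poisson--Dirichlet permutons in the sense of Stufler \cite{Stu}. Our main result is the following.

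\begin{theorem}\label{thm:main}
Let $\mc C$ be any class of $d$-permutations with finitely many simple permutations. There are $c,\rho>0$, a number $a<1$, and an admissible permuton $\mu$ of index $a$ such that
\[
|\mc C_n|\sim c\,\rho^{-n}n^{-1-a}\qquad\text{and}\qquad\mu_{\sigma_n}\xrightarrow{\ d\ }\mu .
\]
In particular, if $|\mc C_n|\sim c\rho^{-n}n^{-3/2}$, then the limit is a finite mixture of Brownian separable $d$-permutons.
\end{theorem}

Thus the polynomial factor in the enumeration determines the type of the limit. The Poisson--Dirichlet rules are needed even among $d$-separable permutations.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[(i)]
\item For every $j\ge2$ and all large enough $d$, some subclass of the $d$-separable permutations has $a=2^{-j}$. Its limit is obtained by applying (A2) $j-1$ times and is not a mixture of Brownian separable $d$-permutons. For $j=2$ one can take $d=5$, with $|\mc C_n|\sim c\,27^nn^{-5/4}$.
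\item Some subclass of the $3$-separable permutations has $|\mc C_n|=\binom{2n-1}{n}$ and the following limit. Blocks with $\PD(\frac12,\frac12)$ weights are placed in uniformly random order along one diagonal of the cube, and each block is filled with a diagonal of another direction.
\end{enumerate}
\end{proposition}

Stufler \cite{Stu} obtained iterated Poisson--Dirichlet limits with the exponents $2^{-j}$ for superpermutations, which are permutations equipped with a decomposition. Part (i) realizes such limits in pattern-avoiding classes.

\subsection{Classes without a permuton limit}

One might hope that every class has a permuton limit, or at least every substitution-closed class. Both statements are false.

\begin{theorem}\label{thm:nolimit}
\begin{enumerate}[(i)]
\item There is a class of ordinary permutations that has at most four simple permutations of each size and has no permuton limit.
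\item There is a substitution-closed class of $3$-permutations that has no permuton limit.
\end{enumerate}
\end{theorem}

So in Theorem~\ref{thm:main}, ``finitely many'' cannot be weakened to ``boundedly many of each size''. Repeating the last order gives such examples in all higher dimensions.

\subsection{Outline, key ideas for the proofs, and final remarks}

Counting permutations with marked points is the method of \cite{BBF20,BBF22}. In Section~\ref{sec:background} we collect all these counts in one formal series, whose monomials are permutations and whose products are substitutions. Each of the rules (A1)--(A4) is characterized by a short equation between such series. Section~\ref{sec:closed} uses these series to prove Theorem~\ref{thm:closed}.

Section~\ref{sec:finite} proves Theorem~\ref{thm:main}. We write a finite system for the class, in the manner of \cite{AA,BHV}, and pass to the limit in one strongly connected component at a time. The limiting equations are exactly those of Section~\ref{sec:background}. The scalar version of this analysis, including the dyadic exponents, is due to Banderier and Drmota \cite{BD}; for general positive systems it gives asymptotics only along residue classes. We show that closure under patterns forces aperiodicity, which gives convergence along all integers.

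Section~\ref{sec:nolimit} proves Theorem~\ref{thm:nolimit}. As in \cite{AL}, we tune a class using an infinite antichain. Here the tuning leaves the growth rate fixed and makes the constant in front of it oscillate.

\begin{remark}
We do not know whether every class defined by finitely many forbidden patterns has a permuton limit. We also do not determine which admissible laws occur for a given $d$, nor the limits of substitution-closed classes that fail the hypothesis of Theorem~\ref{thm:closed}.
\end{remark}

\section{Background: decomposition trees and pattern series}\label{sec:background}

\subsection{The substitution decomposition}

The following lemma is due to \cite{AA} for $d=2$, and is an instance of the decomposition in \cite{ER}. We include the short proof.

\begin{lemma}\label{lem:dec}
Each $\sigma$ with $|\sigma|\ge2$ is uniquely $\alpha[\pi_1,\dots,\pi_r]$ with $\alpha$ simple, subject to the condition that if $\alpha$ is a sign $s$, then $\pi_1$ is not of the form $\pi\oplus_s\pi'$.
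\end{lemma}

\begin{proof}
If two intervals meet and neither contains the other, then their union and their differences are intervals. So either the maximal proper intervals partition $\sigma$, and contracting them gives a simple permutation, or two of them cover $\sigma$, and $\sigma$ is a block sum.

Suppose $\sigma=\alpha[\pi_1,\dots,\pi_r]$ with $\alpha$ simple and $r\ge3$. An interval meeting two blocks projects to an interval of $\alpha$, so it meets every block. If it missed a point of some block, that block would be first or last in each order, and the other blocks would form a nontrivial interval of $\alpha$. Hence the blocks are the maximal proper intervals, and $\sigma$ is not a block sum.

Finally, the sign of a block sum is the pattern of its first and last points. The condition on $\pi_1$ says exactly that $\pi_1$ is as small as possible.
\end{proof}

We call $\alpha$ the \vocab{root} of $\sigma$, and declare $\bullet$ to be its own root. Iterating the lemma encodes $\sigma$ by a plane tree with $|\sigma|$ leaves, whose internal vertices are labeled by simple permutations.

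\subsection{Pattern series of admissible permutons}

A \vocab{series} is a formal linear combination $f=\sum_\tau f_\tau\tau$ of $d$-permutations, including the empty one $\emp$. The term $\tau$ has degree $|\tau|$, and $f_\emp$ is the constant term. Substituting $\emp$ for a point deletes that point. With this convention, substitution extends multilinearly to series. Choosing a subset of $\alpha[\pi_1,\dots,\pi_r]$ means choosing a subset of each block, so
\begin{equation}\label{mult}
\sum_I\pat_I(\alpha[\pi_1,\dots,\pi_r])=\alpha\Big[\sum_{I}\pat_{I}(\pi_1),\dots,\sum_{I}\pat_{I}(\pi_r)\Big].
\end{equation}
For a corner $\kappa$, we write $f\triangleright_\kappa g$ for the block sum in which $f$ comes after $g$ in order $l$ exactly when $\kappa_l=+$.

Define $g_k(a)$ by $1-(1-x)^a=\sum_{k\ge1}g_k(a)x^k$. For a random permuton $\mu$, put
\[
P_k(\mu)=\sum_{|\tau|=k}\EE[\freq(\tau,\mu)]\,\tau,\qquad H_a(\mu)=\sum_{k\ge1}g_k(a)P_k(\mu),\qquad G_a(\mu)=\emp-H_a(\mu).
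\]
The series $G_1=\emp-\bullet$ and $G_0=\emp$ do not depend on $\mu$. Since $G_a$ is affine in the law of $\mu$, a positive combination of series $G_a(\mu_i)$ is a multiple of $G_a$ of a mixture.

We recall that $P_k(\mu^\nu)$ is the law of the permutation obtained from a uniform binary plane tree with $k$ leaves by performing block sums with iid signs of law $\nu$. This is \cite[Proposition 5.8]{BL}, whose proof does not use that $\nu$ is a product.

\begin{lemma}\label{lem:eq}
\begin{enumerate}[(i)]
\item Let $\mu'$ be given by (A2), or let $a=1$ and $\mu'=\mu^\nu$. Then $G_{a/2}(\mu')$ is the unique solution with constant term $1$ of
\[
\sum_s\nu(s)\,G\oplus_sG=G_a(\mu).
\]
\item If $\mu'$ is given by (A3), then $\alpha[G_{-b_1}(\mu_1),\dots,G_{-b_r}(\mu_r)]=G_{-b_1-\dots-b_r}(\mu')$.
\item If $\mu'$ is given by (A4), then $G_{-a-b}(\mu')$ is the unique solution of
\[
\sum_\kappa\lambda(\kappa)\,G_a(\mu_\kappa)\triangleright_\kappa G=G_{-b}(\mu_0).
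\]
\end{enumerate}
\end{lemma}

\begin{proof}
Throw $k$ points into an inflation. Their pattern is obtained from the pattern of the occupied blocks by substituting independent samples from those blocks.

For $\PD(a,\theta)$ weights, a given partition of the points into parts of sizes $k_1,\dots,k_r$ has probability
\[
\frac{\prod_{i=1}^{r-1}(\theta+ia)\,\prod_{i=1}^r(1-a)_{k_i-1}}{(\theta+1)_{k-1}},
\]
where $(x)_j$ is the rising factorial \cite[Theorem 3.2]{Pit}. Take $\theta=-ac$ and list the occupied blocks in uniformly random order. Since $g_k(a)=a(1-a)_{k-1}/k!$, the list of sizes equals $(k_1,\dots,k_r)$ with probability
\begin{equation}\label{pitman}
g_r(c)\,g_{k_1}(a)\cdots g_{k_r}(a)\,/\,g_k(ac).
\end{equation}
For $a=1$, the same formula describes $k$ singletons.

(i) For $H=\emp-G$, the equation reads $2H=H_a(\mu)+\sum_s\nu(s)H\oplus_sH$, which determines $H$ degree by degree. Its solution is a sum over signed binary trees, in which a tree with $r$ leaves has weight $2^{1-2r}$ times the $\nu$-weights of its signs. There are $2^{2r-1}g_r(1/2)$ binary plane trees with $r$ leaves. Hence
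\[
H=\sum_{r\ge1} g_r(1/2)\,P_r(\mu^\nu)\,[H_a(\mu),\dots,H_a(\mu)].
\]
By \eqref{pitman} with $c=1/2$, this is $H_{a/2}(\mu')$.

(ii) The blocks receive $k_1,\dots,k_r$ points with probability $\prod_i[x^{k_i}](1-x)^{-b_i}\big/[x^k](1-x)^{-\sum b_i}$, by the Dirichlet integral. This is the claim.

(iii) The equation reads $G=G_{-b}(\mu_0)+\sum_\kappa\lambda(\kappa)H_a(\mu_\kappa)\triangleright_\kappa G$, so its unique solution is
\[
\sum_{r\ge0}\ \sum_{\kappa^1,\dots,\kappa^r}\lambda(\kappa^1)\cdots\lambda(\kappa^r)\ H_a(\mu_{\kappa^1})\triangleright_{\kappa^1}\Big(\cdots\big(H_a(\mu_{\kappa^r})\triangleright_{\kappa^r}G_{-b}(\mu_0)\big)\Big).
\]
As in (ii), the shell receives $j$ points with probability $[x^j](1-x)^{-a}\,[x^{k-j}](1-x)^{-b}\big/[x^k](1-x)^{-a-b}$. Given $j$, the occupation numbers listed by increasing depth have law \eqref{pitman} with $c=-1$, namely $\prod_i g_{k_i}(a)\big/[x^j](1-x)^{-a}$. The corners are iid. Multiplying these probabilities shows that the displayed series is $G_{-a-b}(\mu')$.
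\end{proof}

For a set $\mc U$ of permutations, we write $U(z)=\sum_{\sigma\in\mc U}z^{|\sigma|}$ and $U_\tau(z)=\sum_{\sigma\in\mc U}\occ(\tau,\sigma)z^{|\sigma|}$. For a class and $|\tau|=k$, we have
\begin{equation}\label{ratio}
\EE[\freq(\tau,\sigma_n)]=[z^n]C_\tau(z)\Big/\sum_{|\tau'|=k}[z^n]C_{\tau'}(z).
\end{equation}

\section{The permuton limit of substitution-closed classes}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A simple permutation of size at least $3$ contains two different signs, so the hypothesis forces $m\ge2$. Put $\rho=u_*-\Lambda(u_*)$, which is positive because $\Lambda$ is strictly convex. Put $\eps=1-z/\rho$.

\medskip\noindent\emph{Step 1: An expansion over trees.}
Let $F=\sum_{\sigma\in\mc C}z^{|\sigma|}\sum_I\pat_I(\sigma)$, and let $F_s$ be the same sum restricted to permutations with root $s\in\Sigma$. By Lemma~\ref{lem:dec} and \eqref{mult},
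\[
F=z(\emp+\bullet)+\sum_{s\in\Sigma}F_s+\sum_{\alpha\in\mc S}\alpha[F,\dots,F],\qquad F_s=(F-F_s)\oplus_sF .
\]
Thus $F_s=\sum_{j\ge2}(-1)^j\iota_{s,j}[F,\dots,F]$, where $\iota_{s,j}=\bullet\oplus_s\dots\oplus_s\bullet$ has size $j$. The constant terms give $C=z+\Lambda(C)$, so $C'=1/(1-\Lambda'(C))$. Writing $F=C\emp+H$ and expanding gives
\[
H=C'\Big(z\bullet+\sum_{|\beta|\ge2}\Lambda_\beta(C)\,\beta[H,\dots,H]\Big),
\]
where, for $|\beta|=j$,
\[
\Lambda_\beta(u)=\sum_{\alpha\in\mc S}\occ(\beta,\alpha)u^{|\alpha|-j}+\frac{(-1)^j}{(1+u)^{j+1}}\,\mathbf 1\{\beta=\iota_{s,j}\text{ for some }s\in\Sigma\}.
\]
Iterating, for $|\tau|=k$ we obtain the finite sum
\begin{equation}\label{trees}
C_\tau(z)=\sum_{T}z^k\,C'(z)^{|T|}\prod_{v}\Lambda_{\beta_v}(C(z)).
\end{equation}
Here $T$ runs over plane trees with $k$ leaves whose internal vertices $v$ have $j_v\ge2$ children and labels $\beta_v$ of size $j_v$, such that the nested substitution is $\tau$. We write $|T|$ for the total number of vertices. Note that $\Lambda_s(u_*)$ is proportional to $\nu(s)$.

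\medskip\noindent\emph{Step 2: Counting the class.}
Following \cite{BBFS}, let $V=C/(1+C)$. Then $V=z+Q(V)$, where
\[
Q(p)=\frac{(m-1)p^2}{1-p}+S\Big(\frac p{1-p}\Big)
\]
has nonnegative coefficients. So $V=z\phi(V)$ with $\phi(p)=1/(1-Q(p)/p)$. In particular, $V$ has nonnegative coefficients.

At $p_*=u_*/(1+u_*)$ we have $p_*-Q(p_*)=\rho$, $Q'(p_*)=1$ and $Q''(p_*)<\infty$. Therefore $\phi(p_*x)/\phi(p_*)$ generates a law with mean $1$ and finite variance, which charges $0$ and $1$. Let $\xi_i$ be iid with this law. Lagrange inversion gives
\[
n|\mc C_n|=[p^{n-1}]\frac{\phi(p)^n}{(1-p)^2}=\rho^{-n}\sum_{j\ge0}(j+1)p_*^{j+1}\,\mathbb P(\xi_1+\dots+\xi_n=n-1-j).
\]
By the local limit theorem and dominated convergence, $n|\mc C_n|\sim c\rho^{-n}n^{-1/2}$ with $c>0$. It follows that $\rho^n[z^n]C'^2$ tends to a positive constant, and that $C'(z)\sim c'\eps^{-1/2}$ as $z\uparrow\rho$. Since $C$ inverts $u-\Lambda(u)$, we have $C(\rho)=u_*$, and $u_*-C(z)$ is of order $\eps^{1/2}$.

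\medskip\noindent\emph{Step 3: Only binary trees contribute.}
Let $k\ge2$, so that $|T|\ge3$. Since $1/(1+C)=1-V$, each term of \eqref{trees} is a finite linear combination of products $C'^2R$, where $R$ has nonnegative coefficients. Here $R$ is $z^kC'^{|T|-2}$ times one factor for each internal vertex $v$. That factor is either a power of $V$ or $\sum_\alpha\occ(\beta_v,\alpha)C^{|\alpha|-j_v}$.

If $j_v=2$, the factor has a finite limit at $\rho$. If $j_v\ge3$, it is $o(\eps^{-(j_v-2)/2})$. Indeed, $S''(u_*)<\infty$ gives $S^{(j)}(u)=o((u_*-u)^{2-j})$ for $j\ge3$, by dominated convergence. Also $|T|+\sum_v(j_v-2)=2k-1$. Hence $\eps^{k-3/2}R(z)$ has a finite limit $\ell$ as $z\uparrow\rho$, and $\ell=0$ unless $T$ is binary.

By Karamata's Tauberian theorem,
\[
\sum_{i\le n}\rho^i[z^i]R=\Big(\frac{\ell}{\Gamma(k-1/2)}+o(1)\Big)n^{k-3/2}.
\]
In particular, any fixed number of final terms of this sum is $o(n^{k-3/2})$. Since $\rho^n[z^n]C'^2$ converges, $\rho^n[z^n](C'^2R)$ has the same asymptotics, up to a fixed positive factor. Summing over the terms gives
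\[
[z^n]C_\tau=c_k\,\rho^{-n}n^{k-3/2}\Big(\sum_{T\text{ binary}}\prod_v\nu(\beta_v)+o(1)\Big),
\]
where $c_k>0$ does not depend on $\tau$. By \eqref{ratio}, the law of a uniform pattern of size $k$ converges to $P_k(\mu^\nu)$. We conclude by \eqref{criterion}.
\end{proof}

\section{The permuton limit of classes with finitely many simple permutations}\label{sec:finite}

\subsection{An aperiodic specification}

Let $\mc C$ have finitely many simple permutations, and let $\rho$ be the radius of convergence of $C$. We have $0<\rho\le1$, since $\mc C$ is infinite and its trees use finitely many labels.

Let $\langle\mc C\rangle\supseteq\mc C$ be the set generated from $\bullet$ by substitution into the simple permutations of $\mc C$. These finitely many operations are monotone for pattern containment, and the result of an operation contains each argument. By Higman's theorem \cite[Theorem 1.1]{Hig}, a set generated in this way has no infinite antichain. So $\langle\mc C\rangle\setminus\mc C$ has finitely many minimal elements. Choose $N\ge1$ bounding their sizes, and let $\Pi(\sigma)$ be the set of patterns of $\sigma$ of size at most $N$. Then:
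\begin{itemize}
\item whether $\sigma\in\langle\mc C\rangle$ belongs to $\mc C$ depends only on $\Pi(\sigma)$;
\item $\Pi(\alpha[\pi_1,\dots,\pi_r])$ depends only on $\alpha$ and the sets $\Pi(\pi_i)$.
\end{itemize}

The \vocab{type} of $\sigma\in\mc C$ is the pair formed by $\Pi(\sigma)$ and its root. Let $\mc U_t$ be the set of elements of type $t$. There are finitely many types, and one of them consists of $\bullet$ alone. By Lemma~\ref{lem:dec}, every other type is a finite disjoint union
\begin{equation}\label{spec}
\mc U_t=\biguplus\ \alpha[\mc U_{t_1},\dots,\mc U_{t_r}],\qquad r\ge2,
\end{equation}
in which each permutation is represented once. We call the terms of this union \vocab{rules}.

For each rule, draw an edge from $t$ to each $t_i$. Say that this edge has \vocab{weight} $j$ if the other slots of the rule can be filled with permutations of total size $j$. An edge can have several weights.

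\begin{lemma}\label{lem:aper}
Every strongly connected component with at least one edge contains two closed walks whose total weights differ by $1$.
\end{lemma}

\begin{proof}
Along an edge the set $\Pi$ can only shrink, so it is constant on the component. Take an edge $t\to t'$ of the component, coming from slot $i$ of a rule with root $\alpha$.

Let $\sigma\in\mc C$ be any permutation with $\Pi(\sigma)=\Pi$. Put $\sigma$ in slot $i$ of $\alpha$, and put $\bullet$ or $\emp$ in each other slot. \emph{The result lies in $\mc C$ and has pattern set $\Pi$.} Indeed, it contains $\sigma$. It is also contained in the permutation obtained by filling the other slots according to the rule, and that permutation lies in $\mc C$ and has pattern set $\Pi$.

Suppose first that $|\alpha|=r\ge3$, and take $\sigma$ of type $t$. Filling all other slots with $\bullet$ gives a loop at $t$ of weight $r-1$. Filling only one gives $\sigma'=\sigma\oplus_s\bullet$ or $\sigma'=\bullet\oplus_s\sigma$, of some type $t''$. The root of $\sigma$ is not a sign, so there is an edge $t''\to t$ of weight $1$. Putting $\sigma'$ in slot $i$ gives an edge $t\to t''$ of weight $r-1$. We have found closed walks of weights $r-1$ and $r$.

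Suppose next that $\alpha=s$ and $i=2$. If $\sigma$ has type $t$, then so does $\bullet\oplus_s\sigma$. This gives a loop of weight $1$, which we can follow once or twice.

Finally, suppose that $\alpha=s$ and $i=1$, and take $\sigma$ of type $t'$. Applying the observation twice shows that $\sigma\oplus_s\bullet$ and $\sigma\oplus_s(\bullet\oplus_s\bullet)$ both have type $t$. So the edge $t\to t'$ has weights $1$ and $2$. Complete it to a closed walk.
\end{proof}

\subsection{Passing to the limit in a strongly connected component}

Let $z=\rho(1-\eps)$ with $\eps\downarrow0$. To a nonempty set $\mc U$ whose generating function converges for $|z|<\rho$, we associate the series
\begin{equation}\label{bold}
\bs U=\sum_{\sigma\in\mc U}\sum_I z^{|\sigma|-|I|}(\rho\eps)^{|I|}\pat_I(\sigma)=\sum_\tau(\rho\eps/z)^{|\tau|}\,U_\tau(z)\,\tau .
\end{equation}
Its constant term is $U(z)$. Its coefficients are nonnegative and sum to $U(\rho)\in(0,\infty]$. By \eqref{mult}, the specification \eqref{spec} holds verbatim for the series $\bs U_t$.

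All estimates on series are coefficientwise. Equivalently, we discard the terms above an arbitrary fixed degree and use any norm on the remaining finite-dimensional space.

\begin{definition}
A series $\bs f$ depending on $\eps$ is \vocab{regular of index $a$} if one of the following holds, with $c,f^*>0$ and with $\mu$ admissible of index $a$ (no $\mu$ is needed when $a=1$):
\begin{align*}
0<a\le1\quad&\text{and}\quad\bs f=f^*\emp-c\,\eps^aG_a(\mu)+o(\eps^a),\\
a<0\quad&\text{and}\quad\bs f=c\,\eps^aG_a(\mu)+o(\eps^a).
\end{align*}
In the first case we call $\bs f$ \vocab{bounded}.
\end{definition}

The series of $\{\bullet\}$ is $\rho\emp-\rho\eps G_1$, which is regular of index $1$.

\begin{lemma}\label{lem:closure}
Finite sums and substitutions of regular series are regular. The result has index $1$ only if all the ingredients do.
\end{lemma}

\begin{proof}
In a sum, the terms of least index dominate and combine by (A5). For a substitution of bounded series, expand multilinearly and use $\alpha[\emp,\dots,f,\dots,\emp]=f$. The first correction is a positive combination of the corrections of least index, so (A5) applies again. If some arguments are unbounded, the bounded ones may be replaced by their limits $f^*\emp$, which deletes their slots. Lemma~\ref{lem:eq}(ii) applies to the remaining slots.
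\end{proof}

Now consider finitely many unknowns $\bs y=(\bs y_t)$, each of the form \eqref{bold}. Suppose that each is a finite sum of rules $\alpha[\bs f_1,\dots,\bs f_r]$ with $r\ge2$. Every argument is either an unknown or an \vocab{input}, meaning a given regular series of the form \eqref{bold}. Suppose that the dependency graph of the unknowns is strongly connected and has an edge.

The constant terms satisfy a polynomial system $y=\Phi(x,y)$, where $x$ lists the inputs that occur. Let $J(z)=\partial_y\Phi(x(z),y(z))$, and write $\spr$ for the spectral radius. The system is \vocab{branching} if some rule has unknowns in two slots, and \vocab{linear} otherwise.

\begin{proposition}\label{prop:component}
As $z\uparrow\rho$, the matrix $J(z)$ has a finite limit $J^*$ with $\spr J^*\le1$. In the branching case, $x(\rho)$ and $y(\rho)$ are finite. In both cases, all the $\bs y_t$ are regular. They have index $1$ only if $\spr J^*<1$ and all inputs have index $1$.
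\end{proposition}

\begin{proof}
For $0<z<\rho$, the matrix $J(z)$ is nonnegative and irreducible. We have $y'=Jy'+\partial_x\Phi\,x'$. The last vector is nonnegative, and it is nonzero because the smallest permutation counted by $y$ comes from a rule with only inputs. Pairing with a positive left eigenvector gives $\spr J(z)<1$.

So the product of the entries along any cycle is less than $1$. The nonzero entries increase with $z$ and each lies on a cycle, so they are bounded. This gives $J^*$. It also shows that if a rule has an unknown in one slot, then the series in its other slots are finite at $\rho$. In the branching case, one unknown is therefore finite at $\rho$. So is every series in its rules, and by strong connectivity so are all unknowns and inputs.

When $\spr J^*=1$, let $u,v$ be positive right and left eigenvectors of $J^*$ with $v\cdot u=1$. The eigenvalue $1$ is algebraically simple, so every vector $\bs f$ of series satisfies
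\begin{equation}\label{proj}
\bs f=u\,(v\cdot\bs f)+O\big(\|(I-J^*)\bs f\|\big).
\end{equation}

In the linear case, write the system as $\bs y=\bs A+\bs L\bs y$, where $\bs A$ collects the rules with only inputs. By Lemma~\ref{lem:closure}, for some $b\ge0$,
\[
\bs A=\eps^{-b}\bs B+o(\eps^{-b}),\qquad \bs B_t=c_tG_{-b}(\mu_t),
\]
with $c_t\ge0$ not all zero. The inputs occurring in $\bs L$ are bounded; let $a$ be their least index. Expanding them gives
\[
\bs L=J^*-\eps^a\bs M+o(\eps^a).
\]
Here $\bs M\ne0$, and each $(\bs M\bs y)_t$ is a nonnegative combination of terms $G_a(\mu)\triangleright_\kappa\bs y_{t'}$. The corner $\kappa$ records the position of the slot of the input relative to the slot of the unknown.

\medskip\noindent\emph{Case 1: linear, with $\spr J^*=1$.}
Put $Z=v\cdot\bs y$. By \eqref{proj}, $\bs y=uZ+O(\eps^{-b})+o(\|\bs y\|)$, so $\|\bs y\|=O(\|Z\|+\eps^{-b})$. Pairing the system with $v$ and dividing by $\eps^a$ gives
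\[
v\cdot\bs M(uZ)=\eps^{-a-b}\,v\cdot\bs B+o(\eps^{-a-b})+o(\|Z\|).
\]
After forming mixtures, the left side is $c_1\sum_\kappa\lambda(\kappa)G_a(\mu_\kappa)\triangleright_\kappa Z$ and $v\cdot\bs B=c_2G_{-b}(\mu_0)$, with $c_1,c_2>0$. The operator on the left is triangular with respect to degree and has diagonal $c_1$, so it is invertible. Thus $Z=O(\eps^{-a-b})$. By Lemma~\ref{lem:eq}(iii), $\eps^{a+b}Z\to(c_2/c_1)G_{-a-b}(\mu')$, with $\mu'$ given by (A4). Hence every $\bs y_t$ is regular of index $-a-b$.

\medskip\noindent\emph{Case 2: linear, with $\spr J^*<1$ and $b>0$.}
Here $\bs y=\eps^{-b}(I-J^*)^{-1}\bs B+o(\eps^{-b})$. The inverse matrix has positive entries, so every $\bs y_t$ is regular of index $-b$ by (A5).

\medskip
In the remaining cases, $x(\rho)$ and $y(\rho)$ are finite. Now let $a$ be the least index among all inputs. Put $\Delta=y(\rho)\emp-\bs y$ and $\delta=\max_t(y_t(\rho)-y_t(z))$. The coefficients of $\bs y_t$ are nonnegative and sum to $y_t(\rho)$, so $\|\Delta\|=O(\delta)$, and $\delta\to0$. Expanding every rule multilinearly gives
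\begin{equation}\label{taylor}
(I-J^*)\Delta=\eps^a\bs N-\bs Q(\Delta)+o(\eps^a)+O(\delta^3).
\end{equation}
Here $\bs N_t=c_tG_a(\mu_t)$ with $c_t\ge0$ not all zero. Each $\bs Q_t(\Delta)$ is a nonnegative combination of terms $\Delta_{t'}\oplus_s\Delta_{t''}$, with one term for each pair of slots holding unknowns in a rule. The sign $s$ is the pattern of those two slots.

\medskip\noindent\emph{Case 3: $\spr J^*<1$, and the system is branching or has $b=0$.}
Equation \eqref{taylor} gives $\delta=O(\eps^a+\delta^2)$, so $\delta=O(\eps^a)$. Therefore $\Delta=\eps^a(I-J^*)^{-1}\bs N+o(\eps^a)$, and every $\bs y_t$ is regular of index $a$ by (A5).

\medskip\noindent\emph{Case 4: branching, with $\spr J^*=1$.}
Put $Z=v\cdot\Delta$, whose constant term $Z_\emp$ is of order $\delta$. By \eqref{proj} and \eqref{taylor}, $\Delta=uZ+O(\eps^a+\delta^2)$. Pairing \eqref{taylor} with $v$ gives
\[
c_1\sum_s\nu(s)\,Z\oplus_sZ=c_2\,\eps^aG_a(\mu)+o(\eps^a)+O(\delta^3)
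\]
for some $c_1,c_2>0$, some law $\nu$ on signs, and some mixture $\mu$ of index $a$. The constant terms give $Z_\emp\sim(c_2/c_1)^{1/2}\eps^{a/2}$. The series $Z/Z_\emp$ stays bounded, and each of its limit points solves the equation in Lemma~\ref{lem:eq}(i). So it converges to $G_{a/2}(\mu')$, with $\mu'$ given by (A1) if $a=1$ and by (A2) otherwise. Hence every $\bs y_t$ is regular of index $a/2$.

\medskip
Only Case 3 with $a=1$ produces index $1$, which proves the last assertion.
\end{proof}

\subsection{Permuton convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the strongly connected components of \eqref{spec} in an order in which each comes after those it depends on.

\medskip\noindent\emph{Step 1: The behavior at $\rho$.}
By induction, every $\bs U_t$ is regular. We use Lemma~\ref{lem:closure} for components without edges and Proposition~\ref{prop:component} for the others. The same induction shows that $U_t$ is analytic at $\rho$ if its index is $1$. Indeed, its inputs are then analytic at $\rho$ and $I-J^*$ is invertible, so the implicit function theorem applies.

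Therefore $\bs C=\sum_t\bs U_t$ is regular, with some index $a$ and admissible permuton $\mu$. By Pringsheim's theorem $C$ is singular at $\rho$, so $a\ne1$. By \eqref{bold}, for $|\tau|=k\ge1$ we get
\begin{equation}\label{real}
C_\tau(z)=\big(c\,|g_k(a)|\,\EE[\freq(\tau,\mu)]+o(1)\big)(1-z/\rho)^{a-k}\qquad(z\uparrow\rho),
\end{equation}
where $g_k(a)\neq0$ and $k-a>0$.

\medskip\noindent\emph{Step 2: There is no other singularity on the circle.}
Let $|\zeta|=\rho$ with $\zeta\ne\rho$, and consider a component with an edge. Its matrix $J(\zeta)$ is given by absolutely convergent power series, and $z^j$ appears in $J_{tt'}(z)$ exactly when $t\to t'$ has weight $j$. We claim that $I-J(\zeta)$ is invertible.

Suppose that $J(\zeta)w=w$ with $w\ne0$. Then $|w|\le J^*|w|$ entrywise. Pairing with a positive left eigenvector of $J^*$, and using $\spr J^*\le1$, shows that equality holds. By irreducibility, no entry of $w$ vanishes. Equality in the triangle inequality now gives
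\[
(\zeta/\rho)^j\,w_{t'}/|w_{t'}|=w_t/|w_t|
\]
for every edge $t\to t'$ of weight $j$. So $(\zeta/\rho)^j=1$ whenever a closed walk has total weight $j$. Lemma~\ref{lem:aper} gives $\zeta=\rho$, a contradiction.

By induction, every $U_t$ continues analytically to $\zeta$. For a linear component, we solve the linear system. For a branching component, $y$ is continuous on the closed disc, and we apply the implicit function theorem at $(\zeta,y(\zeta))$.

\medskip\noindent\emph{Step 3: Extracting coefficients.}
The $U_t$ are algebraic, since they solve a proper polynomial system \cite[Section VII.6]{FS}. Let $\widehat J$ be the Jacobian of the whole system. It is block triangular, so $I-\widehat J(\zeta)$ is invertible by Step 2.

Extracting the coefficient of a nonempty $\tau$ from the specification shows that $(I-\widehat J)(U_{t,\tau})_t$ is a polynomial in $z$, the $U_t$, and the $U_{t,\tau'}$ with $|\tau'|<|\tau|$. By induction on $|\tau|$, each $C_\tau$ is algebraic and is analytic at every point of the closed disc $|z|\le\rho$ other than $\rho$.

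Its Puiseux expansion at $\rho$ begins as in \eqref{real}. The transfer theorem for algebraic functions \cite[Theorem VII.8]{FS} then gives
\[
[z^n]C_\tau=\Big(\frac{c\,|g_k(a)|}{\Gamma(k-a)}\,\EE[\freq(\tau,\mu)]+o(1)\Big)\rho^{-n}n^{k-a-1}.
\]
The case $k=1$ is the asymptotic formula for $n|\mc C_n|$. By \eqref{ratio} and \eqref{criterion}, $\mu_{\sigma_n}$ converges in distribution to $\mu$. Finally, index $1/2$ arises only from (A1) and (A5).
\end{proof}

\subsection{Classes with Poisson--Dirichlet limits}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Fix integers $m\ge1$ and $h\ge2$, and disjoint sets of signs $\Sigma,\Sigma'$ with $|\Sigma|=m$ and $|\Sigma'|=mh(h-2)+1$. Let $\mc D$ be generated from $\bullet$ by the sums $\oplus_s$ for $s\in\Sigma$ and the maps $\sigma\mapsto\bullet\oplus_s\sigma$ for $s\in\Sigma'$. This is a class of $d$-separable permutations.

Let $\bs x$ be the series of $\{\bullet\}$, let $\bs y_s$ be the series of the elements with root $s$, and put $\bs D=\bs x+\sum_s\bs y_s$. Then
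\begin{equation}\label{exsys}
\bs y_s=\Big(\bs x+\sum_{s'\ne s}\bs y_{s'}\Big)\oplus_s\bs D\quad(s\in\Sigma),\qquad\bs y_s=\bs x\oplus_s\bs D\quad(s\in\Sigma').
\end{equation}
So $D=z+mD^2/(1+D)+|\Sigma'|zD$. With $w=1/D-m+1$, this becomes
\[
1/z=(w+m)(w+m(h-1)^2)/w .
\]
The right side has a nondegenerate minimum at $w=m(h-1)$. Hence $D$ has a square-root singularity at its radius of convergence $\rho_{\mc D}$, and
\[
\rho_{\mc D}=\frac1{mh^2},\qquad D(\rho_{\mc D})=\frac1{mh-1}.
\]
The system \eqref{exsys} is strongly connected and branching. Its Jacobian has spectral radius $1$ at $\rho_{\mc D}$, since otherwise $D$ would be analytic there.

Consequently, Case 4 applies to \eqref{exsys} whenever $\bs x$ is replaced by a bounded input whose constant term tends to $\rho_{\mc D}$. The resulting $\nu$ is uniform on $\Sigma$, because only those signs occur in rules with two unknowns, and they play symmetric roles.

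(i) Let $h_i=2$ for odd $i$ and $h_i=3$ for even $i$. Set $m_1=2$ and $m_{i+1}h_{i+1}=m_ih_i^2+1$. By induction, $m_i$ is an integer, congruent to $2$ modulo $3$ for odd $i$, and odd for even $i$. For $d$ large, choose classes $\mc D_1,\dots,\mc D_j$ with these parameters and with pairwise disjoint sets of signs. Then $D_{i+1}(\rho_{\mc D_{i+1}})=\rho_{\mc D_i}$.

Put $\mc E_{j+1}=\{\bullet\}$. Let $\mc E_i$ be the class obtained by substituting elements of $\mc E_{i+1}$ into elements of $\mc D_i$. This representation is unique, since the sign of a pair of points tells whether they lie in the same block. So the series of $\mc E_i$ is given by \eqref{exsys}, with the series of $\mc E_{i+1}$ as input.

Take $\rho=\rho_{\mc D_j}$. By downward induction, $E_{i+1}(\rho)=\rho_{\mc D_i}$ and Case 4 applies at every level. Hence $\mc E_1$ has index $2^{-j}$, and by the proof of Theorem~\ref{thm:main} its limit has the stated form.

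Almost surely, this limit has pairs with sign in $\Sigma_1$ and pairs with sign in $\Sigma_j$, each with positive frequency. But $\mc E_1$ avoids $(\bullet\oplus_s\bullet)\oplus_{s'}\bullet$ for $s\in\Sigma_1$ and $s'\in\Sigma_j$. Any $\mu^\nu$ with $\nu$ charging both sets gives one of these patterns positive expected frequency. So the limit is not a mixture of the $\mu^\nu$.

For $j=2$ we use $2+1+3+10=16$ signs, so $d=5$ suffices, and $\rho=1/27$.

(ii) Take $d=3$, $m=1$ and $h=2$, which uses two signs. Then $D(z)=(1-2z-\sqrt{1-4z})/(2z)$ and $D(1/4)=1$. Moreover, $\bs D$ has index $1/2$, and its permuton is a diagonal. Let $\mc E$ consist of all finite $\oplus_s$-sums of elements of $\mc D$, for a third sign $s$. Then
\[
E=\frac D{1-D}=\frac12\big((1-4z)^{-1/2}-1\big),\qquad\bs E=\bs D+\bs D\oplus_s\bs E .
\]
The first identity gives the enumeration. The second is Case 1 with $a=1/2$, $b=0$ and a single corner, which gives the limit.
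\end{proof}

\section{Classes without a permuton limit}\label{sec:nolimit}

We begin with ordinary permutations and write $\oplus$ for the direct sum. The \vocab{inversion graph} joins two points when the two orders disagree on them. Its connected components are the $\oplus$-indecomposable summands of the permutation. We use the standard fact that at most two permutations of each size have a path as their inversion graph. For sizes at least $4$ there are exactly two, the increasing oscillations, and both are simple; see \cite{Vat}.

For $\ell\ge6$, take the two increasing oscillations of size $\ell-2$, and substitute $12$ at both endpoints of the path. This gives distinct permutations $\omega_\ell,\omega'_\ell$ of size $\ell$. Their inversion graphs are trees with exactly two vertices of degree $3$, at distance $\ell-5$. So all these permutations together form an antichain.

Let $\mc F$ be the set of their indecomposable patterns. Each element of $\mc F$ comes from a permutation whose inversion graph is a path, by substituting $12$ at some endpoints. So $\mc F$ has boundedly many elements of each size, and at most two simple ones.

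For a set $L$ of integers $\ell\ge6$, let $\mc A(L)$ consist of the direct sums of elements of $\mc F$ that
\begin{itemize}
\item avoid $\omega'_\ell$ for each $\ell\notin L$, and
\item avoid at least one of $\omega_\ell,\omega'_\ell$ for each $\ell\in L$.
\end{itemize}
This is a class. Its inversion graphs are forests, so its elements of size $n$ have fewer than $n$ inversions.

\begin{lemma}\label{lem:count}
There are $c,\gamma>0$ such that $|\mc A(L)_n|\sim2^{|L|}c\gamma^n$ for every finite $L$.
\end{lemma}

\begin{proof}
By the antichain property, a sum of elements of $\mc F$ contains $\omega_\ell$ or $\omega_\ell'$ only as a summand. Let $f(z)$ count $\mc F$ with all the $\omega'_\ell$ removed. Then $\mc A(L)$ is a union of $2^{|L|}$ sets, one for each choice between $\omega_\ell$ and $\omega'_\ell$ for $\ell\in L$. Each of these sets has generating function $f/(1-f)$.

The coefficients of $f$ are bounded, and the first two equal $1$. So $f(1/\gamma)=1$ for some $\gamma>1$, and this simple pole is the only dominant singularity of $f/(1-f)$. Each set therefore has $\sim c\gamma^n$ elements of size $n$. The intersection of two of the sets is counted by the same formula with at least one term removed from $f$, so it is exponentially smaller.
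\end{proof}

Let $\mc B(L')$ be obtained from $\mc A(L')$ by reversing the second order, and put $\mc W=\mc A(L)\cup\mc B(L')$. This class has at most four simple permutations of each size, and its two parts are disjoint in large sizes. Let $\mc W^*$ be the substitution closure of the class of all $3$-permutations whose first and third orders form an element of $\mc W$.

For $\mc C=\mc W$ or $\mc C=\mc W^*$, let $q_n$ be the expected proportion of pairs of points of $\sigma_n$ on which the first and last orders disagree.

\begin{lemma}\label{lem:bias}
Let $L,L'$ be finite. For both $\mc W$ and $\mc W^*$, we have $\limsup q_n<1/3$ if $|L|\ge|L'|+10$, and $\liminf q_n>2/3$ if $|L'|\ge|L|+10$.
\end{lemma}

\begin{proof}
By symmetry, we may assume $|L|\ge|L'|+10$. For $\mc W$, Lemma~\ref{lem:count} gives $q_n\to2^{|L'|}/(2^{|L|}+2^{|L'|})$, which suffices.

For $\mc W^*$, let $s_k$ be the number of its simple permutations of size $k$. These are the simple elements of the generating class, so $s_k\le k!\,|\mc W_k|=O(k!\gamma^k)$. Also $|\mc W_n^*|\ge n!\,|\mc W_n|$, which is of order $n!\gamma^n$.

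We claim that, with probability tending to $1$, the tree of $\sigma_n$ has a vertex with more than $0.9n$ children. (Such condensation is typical of factorial weights \cite{JJS}; we give a direct argument.) Put $u=1.1e/(\gamma n)$. Since $k!\le ek(k/e)^k$,
\[
\sum_{3\le k\le0.9n}s_ku^k=O\Big(\sum_{k\ge3}k\,(1.1k/n)^3\,0.99^{k-3}\Big)=O(n^{-3}).
\]
Hence
\[
x:=u-4u^2-\sum_{3\le k\le0.9n}s_ku^k=u\,(1-O(1/n)).
\]
By induction on height, the generating function by leaves of the labeled trees in which every vertex has at most $0.9n$ children is at most $u$ at $x$. So the number of such trees with $n$ leaves is at most $ux^{-n}=O(1.1^{-n}n!\gamma^n)$. This proves the claim.

Given the rest of the tree, the label of the large vertex is uniform among the simple permutations of its size $k$. A $3$-permutation is simple as soon as its first two orders form a simple permutation, and there are $\sim e^{-2}k!$ ordinary simple permutations \cite{AAK}. So at least $(e^{-2}+o(1))k!\,|\mc A(L)_k|$ labels come from $\mc A(L)$, while at most $k!\,|\mc B(L')_k|$ come from $\mc B(L')$. The label therefore comes from $\mc A(L)$ except with probability at most $e^22^{-10}+o(1)$, which is eventually less than $0.01$.

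In that event, choose one point of $\sigma_n$ below each child of the large vertex. The chosen points account for a proportion at least $0.81-o(1)$ of all pairs. The first and third orders disagree on fewer than $n$ of these pairs. Hence $\limsup q_n\le0.19+0.01<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolimit}]
The elements of size $n$ in $\mc W$ and in $\mc W^*$ depend only on $L\cap[1,n]$ and $L'\cap[1,n]$. We build $L$ and $L'$ in stages, starting from empty sets and $n_0=6$.

At an odd stage $i$, add integers larger than $n_{i-1}$ to $L$ until $|L|\ge|L'|+10$. By Lemma~\ref{lem:bias}, choose $n_i>n_{i-1}$ such that $q_{n_i}<1/3$ for both classes. At an even stage, enlarge $L'$ in the same way and choose $n_i>n_{i-1}$ such that $q_{n_i}>2/3$ for both classes.

Later stages do not change $q_{n_i}$. So for the final sets $L$ and $L'$, the sequence $q_n$ converges for neither $\mc W$ nor $\mc W^*$. Since $q_n$ is a sum of expected frequencies of patterns of size two, \eqref{criterion} shows that neither class has a permuton limit.
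\end{proof}

\end{document}
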